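# The exact closure of the value distributions of read-once polynomials over finite fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yashunsky and Tabalin proved that the value distributions of read-once polynomials over a field of order $k\ge4$ lie in a convolution-stable body $\mathcal B_k$ of relative volume $(0.2183\ldots+o(1))^k$. We determine the closure of these distributions exactly. It is an explicit semialgebraic set $\mathcal S_k\subsetneq\mathcal B_k$, and it is the smallest closed stable set containing the uniform law and the point masses. The same set is the answer when the field operations are replaced by any quasigroup operation and any absorbing-zero quasigroup operation. Its relative volume is $k^{-k}\exp\bigl((\tfrac14+o(1))\log^2k\bigr)$.

## 1. Introduction

Let $Q$ be a set with $k$ elements and put $n=k-1$. Let $\Delta$ be the simplex of probability laws on $Q$, with volume normalized to one. Write $u$ for the uniform law and $\delta_a$ for the point mass at $a$.

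A *quasigroup operation* $\star$ on $Q$ is a binary operation whose left and right translations are permutations. An *absorbing-zero quasigroup operation* $\diamond$ has an element $0$ with $0\diamond g=g\diamond0=0$ for all $g$, and restricts to a quasigroup operation on $Q\setminus\{0\}$. Field addition and multiplication are the main examples.

For independent $X\sim\mu$ and $Y\sim\nu$, let $\mu\oplus\nu$ and $\mu\otimes\nu$ be the laws of $X\star Y$ and $X\diamond Y$. We extend both convolutions bilinearly. A set of laws is *stable* if it is closed under both.

A *read-once law* is the output law, on independent uniform inputs, of a formula in $\star$, $\diamond$ and constants in which no variable occurs twice. The read-once laws form the smallest stable set containing $u$ and the point masses.

### Previous results

Yashunsky [1] constructed stable sets over finite fields, as well as a family of approximable laws. For the field of order three he proved in 2021 that the region
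$$\max p_i-\min p_i\le(\max p_i+\min p_i)^3$$
is stable; we quote this result from [2, §1]. To our knowledge, the best result for $k\ge4$ is the following.

**Theorem (Yashunsky–Tabalin [2]).** *Let $k\ge4$ and $\psi(t)=(1-t-(1-t)^k)/n$. Let $\mathcal B_k$ be the set of laws whose sorted atoms $p_1\ge\dots\ge p_k$ satisfy $p_k\ge\psi(p_2)$. Then $\mathcal B_k$ contains $u$ and the point masses, and is stable for every choice of $\star$ and $\diamond$. Moreover, $\operatorname{vol}(\mathcal B_k)^{1/k}\to0.21833\ldots$.*

### New results

For $a\in Q$ and $t\in[0,\infty]$, put $r=e^{-t/k}$ and define $T_a^t:\Delta\to\Delta$ by
$$
(T_a^tp)_a=1-r(1-p_a),\qquad
(T_a^tp)_g=r^kp_g+\frac{r-r^k}{n}(1-p_a)\quad(g\ne a).\tag{1}
$$
Label $Q$ as $\{1,\dots,k\}$ and set
$$
\Psi(t_1,\dots,t_n)=T_n^{t_n}\cdots T_1^{t_1}u .
$$
Let $\mathcal S=\mathcal S_k$ consist of all coordinate permutations of the laws $\Psi(t)$, $t\in[0,\infty]^n$. In the variables $e^{-t_j/k}$, this is a finite union of polynomial images of a cube. Thus $\mathcal S_k$ is compact and semialgebraic. It contains $u$ and the point masses.

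**Theorem A.** *Let $k\ge4$. Let $\star$ be any quasigroup operation and $\diamond$ any absorbing-zero quasigroup operation on $Q$.*

1. *The set $\mathcal S_k$ is stable.*
2. *Every closed stable set containing $u$ and the point masses contains $\mathcal S_k$.*

*Consequently, the closure of the set of read-once laws is exactly $\mathcal S_k$.*

The consequence follows because the closure of a stable set is stable. In particular, the closure of the read-once laws depends only on $k$ and is invariant under all $k!$ permutations of $Q$.

Membership in $\mathcal S_k$ is decided by $k-2$ inequalities. Let
$$h(m)=\frac{1-km}{(1-m)^k},$$
which decreases strictly from $1$ to $0$ on $[0,1/k]$.

**Theorem B.** *Let $p\ne u$ be a law with $p_1\ge\dots\ge p_k$. Put $G_j=\sum_{i\le j}(p_i-p_k)$ and $m_n=p_k$. For $j=n,n-1,\dots,2$, put $A_j=(1-km_j)G_{j-1}/G_j$ and test whether*
$$A_j\le(A_j+nm_j)^k.$$
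*If so, continue with $m_{j-1}=h^{-1}\bigl(A_j/(A_j+nm_j)^k\bigr)$. Then $p\in\mathcal S_k$ if and only if every test succeeds.*

**Theorem C.** *For every $k\ge4$ we have $\mathcal S_k\subsetneq\mathcal B_k$. As $k\to\infty$,*
$$
\log\operatorname{vol}(\mathcal S_k)=-k\log k+\tfrac14\log^2k+O(\log k\,\log\log k).
$$
*In particular, $\operatorname{vol}(\mathcal S_k)^{1/k}\sim1/k$.*

Sections 2 and 3 hold for all $k\ge2$. They give $\mathcal S_2=\Delta$ and identify $\mathcal S_3$ with Yashunsky's region. Together with his theorem, this extends the description of the closure to every finite field.

### Method and credit

We show that $\mathcal S$ is invariant under a family of strictly contracting Markov flows. Given a convolution of two members of $\mathcal S$, we then run one factor backwards inside $\mathcal S$ so that, to first order, the convolution runs backwards along one of these flows. Applied to a convolution at maximal distance from $\mathcal S$, this forces the distance to be zero.

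The maps (1) were suggested by [2]. The "sharp family" there is the orbit $T_a^t\delta_b$, and the zero-anchored region there is defined by a conserved quantity of $T_0^t$. We also use Dobrushin's contraction argument and the adjoint equation of optimal control, with all details given. The theorem of [2] is used only for the inclusion $\mathcal S_k\subseteq\mathcal B_k$.

## 2. Flows and a normal form

Write $|v|$ for the sum of the coordinates of a vector $v$. Call $w\in\mathbb R^Q$ *admissible* if $w\ge0$ and $|w|\le1$. For admissible $w$, define the linear map
$$
L_wv=-v+wv+(|v|-|wv|)u,
$$
where $wv$ is the coordinatewise product. It generates the Markov chain in which state $g$ is resampled uniformly at rate $1-w_g$.

Write $L_a$ for the case $w=\delta_a$ and $L_\varnothing$ for the case $w=0$. Every $L_w$ is a convex combination of these. For a law $p$,
$$
L_ap=-p+p_a\delta_a+(1-p_a)u,\qquad L_\varnothing p=u-p.
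$$
Solving $\dot p=L_ap$ gives $e^{tL_a}=T_a^t$. On the hyperplane $|p|=1$, formula (1) describes this flow for every real $t$.

**Lemma 1.** *If $w$ is admissible, $|v|=0$ and $t\ge0$, then $\|e^{tL_w}v\|_1\le e^{-t/k}\|v\|_1$.*

*Proof.* Let $0<\varepsilon\le1$ and $a\ne b$. The laws $(I+\varepsilon L_w)\delta_a$ and $(I+\varepsilon L_w)\delta_b$ have common mass $\varepsilon(1-w_b)/k$ at $a$ and $\varepsilon(1-w_a)/k$ at $b$. These sum to at least $\varepsilon/k$, so the two laws are at $\ell_1$-distance at most $2(1-\varepsilon/k)$.

The vector $v$ is a nonnegative combination of vectors $\delta_a-\delta_b$ with total weight $\|v\|_1/2$. Hence $\|(I+\varepsilon L_w)v\|_1\le(1-\varepsilon/k)\|v\|_1$. Iterate and let $\varepsilon\to0$. ∎

On the hyperplane $|p|=1$ we use the coordinates $f=(f_1,\dots,f_n)$, where
$$
f_i=p_i-p_k,\qquad m:=p_k=(1-|f|)/k.
$$
In these coordinates $u$ is the origin and $\delta_1,\dots,\delta_n$ are the standard basis vectors. The vector fields $L_ap$ and $L_\varnothing p$ become
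$$
V_j=-f+p_j\delta_j\quad(j\le n),\qquad V_k=-f-m\mathbf 1,\qquad V_\varnothing=-f.\tag{2}
$$

Let $C=\{p\in\Delta:p_1\ge\dots\ge p_k\}$, and put
$$
P=\{t\in[0,\infty]^n:\Psi(t)\in C\},\qquad P^\circ=\{t\in P:t_1<\infty\}.
$$
The *path* of $t$ starts at $u$, and its *step $j$* follows $T_j$ for time $t_j$. During step $j$, with elapsed time $s$, we have $p_{j+1}=\dots=p_k$ and
$$
\frac{d}{ds}\,e^s(p_i-p_l)=0,\qquad \frac{d}{ds}\,e^s(p_j-p_i)=e^sp_j\qquad(i,l\ne j).\tag{3}
$$
Therefore, whenever $t_j,\dots,t_n$ are finite,
$$
f_j(\Psi(t))=e^{-(t_j+\dots+t_n)}\int_0^{t_j}e^sp_j(s)\,ds,\tag{4}
$$
where the integral is taken over step $j$. At the end of step 1 we have $f_1=1-e^{-t_1/k}$.

**Lemma 2.** *Let $t\in P$.*

1. *The path of $t$ stays in $C$, and $t_j\le k\log2$ for $j\ge2$.*
2. *$f_j(\Psi(t))>0$ if and only if $t_j>0$.*
3. *Either $\Psi(t)=\delta_1$ or $\Psi(t)$ has full support. If $t\in P^\circ$, every law on the path has full support.*

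*Proof.* Suppose some $t_j$ with $j\ge2$ is infinite, and take the last such $j$. Step $j$ ends at $\delta_j$, and by (3) the later steps preserve $p_j>p_1$. This contradicts $\Psi(t)\in C$, so $t_2,\dots,t_n$ are finite.

By (3), $p_i-p_{i+1}$ is nonnegative through step $i$. If it becomes negative later, it stays negative. Thus the whole path lies in $C$. At the end of step $j\ge2$ we get $1/2\le1-p_j\le e^{-t_j/k}$, which proves the first claim. The others follow from (1) and (4). ∎

The next lemma will prevent $t_1$ from becoming infinite along any of the flows.

**Lemma 3.** *Let $t\in P^\circ$. Then $\Psi$, regarded as a map from $\mathbb R^n$ to the hyperplane, has invertible differential at $t$. For every admissible $w$, the first coordinate of $D\Psi(t)^{-1}L_w\Psi(t)$ is at most $M:=2^{k^2}$.*

*Proof.* In the coordinates $f$, step $j$ takes place in $\mathbb R^j\subseteq\mathbb R^n$. Its linearized equation is
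$$
\dot\zeta=-\zeta+(\zeta_j-|\zeta|/k)\,\delta_j .
$$
The velocity $V_j$ solves this equation. The vector $\partial\Psi/\partial t_i$ is obtained by transporting the velocity of step $i$ through the later linearized equations.

By induction, at the start of step $j$ the transported earlier velocities span $\mathbb R^{j-1}$. At that moment $V_j$ has $j$th coordinate $m>0$. Since transport is invertible, the induction continues, and $D\Psi(t)$ is invertible.

We construct the first row $\lambda$ of its inverse along the path. At the end of step 1 we have $V_1=m\delta_1$; put $\lambda_1=1/m$. At the start of step $j\ge2$, append the coordinate
$$\lambda_j=\frac1m\sum_{i<j}\lambda_if_i,$$
so that $\lambda\cdot V_j=0$. During step $j$, let $\lambda$ solve the adjoint equation
$$
\dot\lambda_i=\lambda_i+\lambda_j/k\quad(i<j),\qquad \dot\lambda_j=\lambda_j/k.
$$
Then $\lambda\cdot\zeta$ is constant for every solution $\zeta$ of the linearized equation. So at the end of the path, $\lambda\cdot\partial\Psi/\partial t_i$ equals $1$ for $i=1$ and $0$ otherwise, as required. All coordinates of $\lambda$ remain nonnegative.

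Put $D_i=\lambda\cdot V_i=\lambda_ip_i-\lambda\cdot f$, starting at the end of step $i$. Its initial value is $1$ for $i=1$ and $0$ for $i\ge2$. It does not jump between steps, because $f_j=0$ at the start of step $j$.

During step $j>i$, the identity $\lambda\cdot V_j=0$ gives $D_i=\lambda_ip_i-\lambda_jp_j$. Also $\dot p_j=(1-p_j)/k$ and $\dot p_i=-p_i+(1-p_j)/k$. Hence
$$k\dot D_i=\lambda_i(1-p_j)-\lambda_j(1-p_i),$$
which rearranges to
$$
kp_i\dot D_i=(1-p_j)D_i-\lambda_j(p_i-p_j)(1-p_i-p_j)\le(1-p_j)D_i.
$$
The inequality uses that the path lies in $C$.

By Gronwall's inequality, $D_i\le0$ at the end of the path for $2\le i\le n$. Since $kp_1\ge1$, we also get $D_1\le e^{t_2+\dots+t_n}\le M$. Finally, $\lambda\cdot V_k\le0$ and $\lambda\cdot V_\varnothing\le0$ by (2). Taking convex combinations finishes the proof. ∎

**Proposition 4.** *For admissible $w$ and $s\ge0$, we have $e^{sL_w}\mathcal S\subseteq\mathcal S$. Moreover,*
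$$\mathcal S\cap C=\Psi(P)=\overline{\Psi(P^\circ)}.$$

*Proof.* Let $\mathcal N\subseteq\mathcal S$ consist of all coordinate permutations of the laws in $\Psi(P^\circ)$. We first show that $\mathcal N$ is invariant.

Let $q(s)=e^{sL_w}q(0)$ for $0\le s\le s_1$, with $q(0)\in\mathcal N$. Differences of coordinates of $q$ are real-analytic. Thus $[0,s_1]$ splits into finitely many closed intervals, on each of which $q$ stays in one permuted copy of $C$. The family of admissible vectors is permutation-invariant. So, treating the intervals in turn, we may assume that $q([0,s_1])\subseteq C$ and $q(0)=\Psi(t^0)$ with $t^0\in P^\circ$.

Consider
$$
J=\{s\in[0,s_1]:q(s)=\Psi(t)\text{ for some }t\in P\text{ with }t_1\le t_1^0+Ms\}.
$$
This set contains $0$, and it is closed because $P$ is compact. Suppose $s^*=\max J<s_1$, and let $t^*\in P^\circ$ be a corresponding parameter.

By Lemma 3, near $s^*$ there is a smooth lift $q(s)=\Psi(t(s))$ with $t(s)\in\mathbb R^n$ and $t(s^*)=t^*$. For real $t$ near $t^*$ the path has positive coordinates, so (4) shows that $f_j(\Psi(t))$ has the sign of $t_j$. Hence $t(s)\in P^\circ$ for $s$ slightly larger than $s^*$. Lemma 3 gives $\dot t_1\le M$ there, contradicting the maximality of $s^*$. Thus $s_1\in J$, and $\mathcal N$ is invariant.

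Since $u\in\mathcal N$, invariance gives $\Psi(t)\in\mathcal N$ for all finite $t\ge0$. Therefore $\overline{\mathcal N}=\mathcal S$, and $\mathcal S$ is invariant. Sorting is continuous, so
$$\mathcal S\cap C\subseteq\overline{\Psi(P^\circ)}\subseteq\Psi(P)\subseteq\mathcal S\cap C.\qquad∎$$

Call an atom of a law *raised* if it exceeds the smallest atom.

**Corollary 5.** *Let $\nu\in\mathcal S$ not be a point mass. Then $\nu$ has full support, and $e^{-\varepsilon L}\nu\in\mathcal S$ for all sufficiently small $\varepsilon>0$, where:*

- *$L=L_\varnothing$ if $\nu$ has at most one raised atom;*
- *$L=L_b$ otherwise, for any $b$ carrying a smallest raised atom.*

*Proof.* Full support follows from Proposition 4 and Lemma 2. In the first case, $\nu=(1-F)u+F\delta_a$ with $0\le F<1$, and the backward flow replaces $F$ by $e^\varepsilon F$. The segment from $u$ to $\delta_a$ lies in $\mathcal S$.

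In the second case, relabel so that $\nu$ is sorted and $b=j\ge2$ is its last raised atom. Then $\nu=\Psi(t_1,\dots,t_j,0,\dots,0)$ with $0<t_j<\infty$. The backward flow replaces $t_j$ by $t_j-\varepsilon$. ∎

## 3. Minimality and the membership test

**Proof of Theorem A(2).** Let $\mathcal A$ be closed and stable, and suppose it contains $u$ and the point masses. Then $\mathcal A$ is preserved by the permutations $g\mapsto g\star c$, and by $g\mapsto g\diamond c$ for $c\ne0$. These have finite order, so $\mathcal A$ is preserved by the group $\Gamma$ they generate. This group is transitive.

For every law $\mu$,
$$
\mu\otimes u=\mu_0\delta_0+(1-\mu_0)u.\tag{5}
$$
Repeated multiplication by $u$ therefore gives $(1-\varepsilon)\delta_0+\varepsilon u\in\mathcal A$ for every $\varepsilon=(1-1/k)^i$, $i\ge0$. Fix $c\ne0$. By transitivity, $(1-\varepsilon)\delta_c+\varepsilon u\in\mathcal A$.

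By (5), the law $\mu\otimes((1-\varepsilon)\delta_c+\varepsilon u)$ is the image of $(I+\varepsilon L_0)\mu$ under $g\mapsto g\diamond c$. Here $L_0$ is the operator attached to the element $0$. Hence $I+\varepsilon L_0$ preserves $\mathcal A$. Conjugating by $\Gamma$, so does $I+\varepsilon L_a$ for every $a$.

As $\varepsilon\to0$, we have $(I+\varepsilon L_a)^{\lfloor t/\varepsilon\rfloor}\to T_a^t$. Since $\mathcal A$ is closed, it is preserved by all $T_a^t$, and therefore contains $\mathcal S$. ∎

**Proof of Theorem B.** Let $C_j$ be the set of laws $q\in C\setminus\{u\}$ with $q_{j+1}=\dots=q_k$. Every law in $C_1$ equals $T_1^{t_1}u$ for some $t_1\in(0,\infty]$. By Proposition 4 and Lemma 2, $p\in\mathcal S$ if and only if there are laws $q^{(j)}\in C_j$ with
$$
q^{(n)}=p,\qquad q^{(j)}=T_j^{t_j}q^{(j-1)},\quad 0\le t_j<\infty\quad(2\le j\le n).
$$

Take $q\in C_j$ with $j\ge2$ and smallest atom $m$. Put $A=f_1+\dots+f_{j-1}$, so that $1-q_j=A+nm$. By (1), the quantity
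$$H=\frac{A}{(1-q_j)^k}$$
is constant along the flow $T_j$. At a law in $C_{j-1}$ with smallest atom $m'$, it equals $h(m')$.

So a predecessor $q'\in C_{j-1}$ can exist only if $H\le1$. It is then unique: its smallest atom is $h^{-1}(H)$, and its coordinates $(f_1,\dots,f_{j-1})$ are proportional to those of $q$.

Conversely, suppose $H\le1$ and put $m'=h^{-1}(H)$. Then $m'\le q_j$. This is clear if $q_j\ge1/k$, and otherwise it follows from
$$h(q_j)\le\frac{1-q_j-nm}{(1-q_j)^k}=H.$$
Choose $t\ge0$ with $e^{-t/k}=(1-q_j)/(1-m')$, and let $q'=T_j^{-t}q$. Then $q'_j=m'$, and conservation of $H$ gives $A'=1-km'$. Hence $nq'_k=1-m'-A'=nm'$, so $q'\in C_{j-1}$.

Iterating this criterion gives the stated recursion. ∎

## 4. Inequalities for members of $\mathcal S$

From now on $k\ge4$. Let $e_r$ denote the $r$th elementary symmetric polynomial.

**Lemma 6.** *Let $\mu\in\mathcal S$ have at least two raised atoms. Write $\mu=m(\mathbf 1+x)$ with $m=\min\mu$, and let $\theta$ be the smallest positive entry of $x$. Then*
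$$2e_2(x)+3e_3(x)\le k,\tag{6}$$
$$e_2(x)\le\frac{k+\theta}{2+\theta},\tag{7}$$
$$\theta|x|\le2e_2(x),\qquad\theta^2\le e_2(x).\tag{8}$$

*Proof.* Since $x$ has at least two positive entries, (8) follows from $2e_2(x)=\sum_ix_i(|x|-x_i)$.

For (6), by Proposition 4 and continuity it suffices to follow the path of some $t\in P^\circ$. Put $x=f/m$ and $Y=2e_2(x)+3e_3(x)$ along this path. At the end of step 1, $Y=0$.

During step $j\ge2$, let $e_r'$ denote $e_r$ with $x_j$ omitted, and put $\Lambda=(n+e_1')/k$. Then $\dot m=(\Lambda-1)m$, so
$$\dot x=-\Lambda x+(1+x_j)\delta_j.$$
Using $Y=x_j(2e_1'+3e_2')+2e_2'+3e_3'$ and $e_2'\le Y/2$, we obtain
$$
\begin{aligned}
\dot Y&=-\Lambda(4e_2+9e_3)+(1+x_j)(2e_1'+3e_2')\\
&\le-2\Lambda Y+\tfrac32Y+2e_1'\\
&\le(2\Lambda-\tfrac32)(k-Y).
\end{aligned}
$$
The last step uses $2e_1'=2k\Lambda-2n$ and $2n\ge3k/2$. Gronwall's inequality gives $Y\le k$.

For (7), suppose first that $x$ has at least three positive entries. Then
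$$3e_3(x)=\sum_{i<l}x_ix_l(|x|-x_i-x_l)\ge\theta e_2(x),$$
and (7) follows from (6).

Suppose instead that the positive entries are $x_1\ge x_2=\theta$. Put $r=1-\mu_2$. The sorted law lies in $C_2$, so the proof of Theorem B gives $f_1\le r^k$. By the arithmetic–geometric mean inequality,
$$
nm=r-f_1\ge\mu_2(r+r^2+\dots+r^n)\ge n\mu_2r^{k/2}\ge n\mu_2\sqrt{f_1}.
$$
Squaring gives $(1+\theta)^2x_1\le1/m=k+x_1+\theta$, which is (7). ∎

## 5. Stability

Let $*$ denote either $\oplus$ or $\otimes$. The opposite of an operation of either type has the same type. We may therefore interchange the two factors, provided we also pass to the opposite operation.

**Proposition 7.** *Let $\mu,\nu\in\mathcal S$, neither a point mass. After possibly interchanging the factors, there are an operator $L$ as in Corollary 5 for $\nu$ and an admissible $w$ such that*
$$\mu*(L\nu)=L_w(\mu*\nu).$$

**Proof of Theorem A(1), assuming Proposition 7.** Choose $\mu,\nu\in\mathcal S$ to maximize the $\ell_1$-distance $d$ from $p=\mu*\nu$ to $\mathcal S$. If one factor is a point mass, then $p$ is a point mass or a permutation of the other factor, so $d=0$.

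Otherwise apply Proposition 7. For small $\varepsilon>0$, the law
$$p_\varepsilon=\mu*(e^{-\varepsilon L}\nu)=p-\varepsilon L_wp+O(\varepsilon^2)$$
is a convolution of two members of $\mathcal S$. Its distance from $\mathcal S$ is therefore at most $d$. By Lemma 1 and Proposition 4, the distance from $e^{\varepsilon L_w}p_\varepsilon=p+O(\varepsilon^2)$ to $\mathcal S$ is at most $e^{-\varepsilon/k}d$. Hence
$$d\le e^{-\varepsilon/k}d+O(\varepsilon^2),$$
which forces $d=0$. ∎

**Proof of Proposition 7.** The law $p=\mu*\nu$ has full support. It suffices to write
$$
\mu*(L\nu)=-p+v+cu,\qquad\text{with } c\in\mathbb R,\quad v\ge0,\quad\sum_g\frac{v_g}{p_g}\le1.\tag{9}
$$
Indeed, $w=v/p$ is then admissible. The vectors $\mu*(L\nu)$ and $L_wp$ differ by a multiple of $u$, and both have coordinate sum zero, so they are equal.

If a factor has at most one raised atom, take it to be $\nu$, so that $L=L_\varnothing$. For $\oplus$, take $v=0$. For $\otimes$, take $v=\mu_0\delta_0$, using (5) and $p_0\ge\mu_0$.

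Now suppose both factors have at least two raised atoms. Write
$$\mu=m(\mathbf 1+x),\qquad\nu=m'(\mathbf 1+y),$$
where $m,m'$ are the smallest atoms. Let $\theta$ and $\eta$ be the smallest positive entries of $x$ and $y$. Once the order of the factors has been chosen, fix $b$ with $y_b=\eta$, and put $\beta=1+\eta$ and $L=L_b$. Then
$$
\mu*(L_b\nu)=-p+\nu_b\,(\mu*\delta_b)+(1-\nu_b)\,(\mu*u).\tag{10}
$$

### Addition

Order the factors so that $\eta\le\theta$. By (10), we may take $v_{g\star b}=mm'\beta x_g$. Every atom of $p$ is at least $mm'(k+|x|+|y|)$. Hence
$$
\sum_g\frac{v_g}{p_g}\le\frac{(1+\eta)|x|}{k+|x|+|y|}\le1,
$$
because $\eta|x|\le\theta|x|\le k$ by (6) and (8).

### Multiplication

If $x_0>0$ or $y_0>0$, order the factors so that $y_0>0$. Otherwise order them so that $\eta\le\theta$.

If $b=0$, then (5) and (10) give $\mu\otimes(L_0\nu)=L_0p$, and we are done. Assume $b\ne0$. Put
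$$
\alpha=x_0,\quad a=1+x_0,\quad a'=1+y_0,\quad R=\sum_{g\ne0}x_g,\quad E=\sum_{g\ne0}x_g(R-x_g),
$$
$$
U=n+R,\qquad W=n+\sum_{g\ne0}y_g,\qquad N=W+R.
$$
Thus $1/m=a+U$ and $1/m'=a'+W$. By (5) and (10), we may take $v_0=\mu_0-m\nu_b\ge0$ and $v_{g\diamond b}=m\nu_bx_g$ for $g\ne0$. In the new variables,
$$
\frac{p_0}{mm'}=Z:=aW+a'U+aa',\qquad\frac{v_0}{mm'}=aW+aa'-\beta,
$$
$$
\frac{p_{g\diamond b}}{mm'}\ge N+\eta x_g,\qquad\frac{v_{g\diamond b}}{mm'}=\beta x_g\qquad(g\ne0).
$$
So (9) will follow from
$$
\sum_{g\ne0}\frac{\beta x_g}{N+\eta x_g}\le\frac{a'U+\beta}{Z}.\tag{11}
$$

Since $N+\eta R=W+\beta R$, we have
$$
\frac{x_g}{N+\eta x_g}=\frac{x_g}{W+\beta R}\left(1+\frac{\eta(R-x_g)}{N+\eta x_g}\right).
$$
Thus the left side of (11) is at most $\beta(R+\eta E/N)/(W+\beta R)$. After cross-multiplying, it suffices to prove
$$
\beta R(aW+aa'-\beta)+\frac{\beta\eta E}{N}Z\le W(a'U+\beta).
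$$
Divide by $a'W$, and put $\kappa=\beta/a'$ and $\omega=\beta/W$. The inequality becomes
$$
(\kappa+\omega)\alpha R+(\kappa-1)(1-\omega)R+\frac{\eta E}{N}\bigl(\kappa a+\omega(n+R+a)\bigr)\le n+\kappa.\tag{12}
$$
Since $b\ne0$, we have $W\ge n+\eta$, and in particular $\omega\le1$.

**Case 1: $y_0>0$.** Then $y_0\ge\eta$, so $\kappa\le1$ and the second term of (12) is nonpositive. Put $\gamma=(n+\kappa)/k$. We have
$$\kappa+\omega\le\kappa+1\le2\gamma.\tag{13}$$

Next we show that
$$k\eta\omega\le n\min(1,\eta).\tag{14}$$
If $\eta\le1$, then $k\omega\le k(1+\eta)/(n+\eta)\le2\le n$. If $\eta\ge1$, then (7) and (8) for $\nu$ give $\eta^2\le(k+1)/3$. As $k\ge4$,
$$k\eta^2+\eta\le(k+1)^2/3\le n^2.$$
This is equivalent to $k\eta(1+\eta)\le n(n+\eta)$, and (14) follows.

We also have
$$\eta\kappa+n\min(1,\eta)\le\gamma(n+\eta).$$
For $\eta\le1$ this reduces to $k\eta\le n+\eta$. For $\eta\ge1$ the difference of the two sides is $n(1-\kappa)(\eta-1)/k\ge0$. Combining it with (14), which also gives $\eta\omega\le n/k\le\gamma$, we obtain
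$$\eta\bigl(\kappa+\omega(k+R)\bigr)\le\gamma(n+\eta+R)\le\gamma N.\tag{15}$$

Since $n+R+a\le a(k+R)$, inequalities (13) and (15) bound the left side of (12) by $\gamma(2\alpha R+aE)$. Finally, $2e_2(x)=2\alpha R+E$ and $2e_3(x)\ge\alpha E$. So (6) gives $2\alpha R+aE\le k$, and (12) follows.

**Case 2: $x_0=y_0=0$ and $\eta\le\theta$.** Now $\alpha=0$, $a=a'=1$, $\kappa=\beta=\omega W$ and $E=2e_2(x)$. Inequality (12) reads
$$\eta(1-\omega)R+\eta\omega E(1+k/N)\le k+\eta.$$
By (7), (8) and $\eta\le\theta$,
$$\eta R\le E\le\frac{2(k+\theta)}{2+\theta}\le\frac{2(k+\eta)}{2+\eta}.$$
It therefore suffices to show
$$2\omega\,(\eta-1+k\eta/N)\le\eta.\tag{16}$$

Both $x$ and $y$ have at least two positive entries, all located at nonzero elements. Hence $W\ge n+2\eta$ and $N\ge n+4\eta$. In particular $\omega\le1/2$, which proves (16) when $k\eta\le N$.

If $k\eta>N$, then $(k-4)\eta>k-1$. This forces $\eta>1$, so $N>k$. By (6) and (8) we have $\eta^2\le k/2$, so it also forces $k\ge7$. Then $n\ge\sqrt{2k}+2\ge2\eta+2$, and the left side of (16) is at most
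$$
\frac{2(1+\eta)(2\eta-1)}{n+2\eta}\le\frac{4\eta^2+2\eta-2}{4\eta+2}<\eta.
$$
This completes the proofs of Proposition 7 and Theorem A. ∎

## 6. Proof of Theorem C

### Strict inclusion

The set $\mathcal B_k$ is closed, and by [2] it is stable and contains $u$ and the point masses. Theorem A(2) gives $\mathcal S_k\subseteq\mathcal B_k$.

For small $t>0$, take $p_2=p_3=t$ and $p_4=\dots=p_k=\psi(t)$, with the remaining mass at $p_1$. This law belongs to $\mathcal B_k$. Since $\psi(t)=t-kt^2/2+O(t^3)$, in the notation of Lemma 6 we have $x_1\sim1/t$ and $x_2=x_3\sim kt/2$ as $t\to0$. Thus $2e_2(x)\to2k$. By (6), the law is outside $\mathcal S_k$ for small $t$.

### An integral for the volume

Let $K=\{\xi\in\mathbb R^n:\xi_1\ge\dots\ge\xi_n>0\}$, and set $\xi_{n+1}=0$ and $\ell=\log k$. We identify a law in $C$ with its vector $f$.

For every $\xi\in K$ there is $t\in P$ with $t_1=\infty$ such that $f(\Psi(t))$ is a positive multiple of $\xi$. Indeed, by (3) the ratio $f_j/f_1$ increases continuously from $0$ to $\infty$ with the duration of step $j$, and later steps leave it unchanged. We may therefore define
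$$
\rho(\xi)=\min\{z>0:\xi/(kz)\in\mathcal S\cap C\}.
$$

The function $\rho$ is homogeneous of degree one, so $\int_Ke^{-\rho}\,d\xi=n!\operatorname{Leb}\{\rho\le1\}$. Invariance under the flow of $L_\varnothing$ makes $\mathcal S$ star-shaped about $u$. Hence $\mathcal S\cap C=\{\rho\le1/k\}$ up to a null set. Since $\mathcal S$ is symmetric and $C$ has Lebesgue measure $1/(n!)^2$,
$$
\operatorname{vol}(\mathcal S)=k^{-n}I_k,\qquad I_k:=n!\int_Ke^{-\rho(\xi)}\,d\xi .
$$
It remains to prove that $\log I_k=\ell^2/4+O(\ell\log\ell)$.

Consider any $t\in P$ such that $f(\Psi(t))$ is a positive multiple of $\xi$. From the end of step 1 onwards, put $z=\xi_1/(kf_1)$. During step $j\ge2$,
$$kzf=(\xi_1,\dots,\xi_{j-1},\sigma,0,\dots,0),$$
where $\sigma$ increases from $0$ to $\xi_j$. With $X=\xi_1+\dots+\xi_{j-1}+\sigma$, formula (2) gives
$$
\dot z=z,\qquad\dot X=\dot\sigma=z-X/k+\sigma.\tag{17}
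$$
Let $z_j$ be the value of $z$ at the end of step $j$. By Proposition 4, $\rho(\xi)$ is the minimum of $z_n$ over all such paths.

### Upper bound

We have $z_1\ge\xi_1/k$. By (17), the derivative of $\sigma/z$ is at most $1$, so
$$\xi_j\le z_j\log(z_j/z_{j-1})\qquad(j\ge2).\tag{18}$$
Put $c_0=0$ and $c_1=1/k$. For $j\ge2$, define $c_j>c_{j-1}$ by $c_j\log(c_j/c_{j-1})=1$. We claim that
$$z_j\ge\sum_{i\le j}(c_i-c_{i-1})\xi_i.$$

The claim holds for $j=1$. If it holds for $j-1$, then $z_{j-1}\ge c_{j-1}\xi_j$. The homogeneous function $\phi(a,d)=(a+d)\log(1+d/a)$ is nonincreasing in $a>0$ and strictly increasing in $d\ge0$. By (18),
$$
\phi(z_{j-1},z_j-z_{j-1})\ge\xi_j=\phi\bigl(c_{j-1}\xi_j,(c_j-c_{j-1})\xi_j\bigr).
$$
Hence $z_j-z_{j-1}\ge(c_j-c_{j-1})\xi_j$, which proves the claim.

It follows that $\rho(\xi)\ge\sum_jc_j(\xi_j-\xi_{j+1})$. Integrating in the gaps $\xi_j-\xi_{j+1}$ gives
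$$I_k\le\prod_{j=1}^n\frac{j}{c_j}.$$

For $j\ge2$,
$$c_j-c_{j-1}=c_j(1-e^{-1/c_j})\in\Bigl[1-\frac1{2c_j},\,1\Bigr].$$
Thus $c_j\le j$. Also $c_2^{-1}e^{1/c_2}=k$ gives $c_2\ge1/\ell$. Summing the lower bounds for the increments, and using $1/c_i=\log(c_i/c_{i-1})$, we get
$$
c_j\ge j-2-\tfrac12\log(c_j/c_2)\ge j(1-\varepsilon_j),\qquad\varepsilon_j:=\frac{2+\frac12\log(j\ell)}{j}.
$$

The indices $j\le\ell$ contribute at most $\ell+2\ell\log\ell$ to $\sum_j\log(j/c_j)$. For $j>\ell$ and large $k$, we have $\varepsilon_j\le(2+\log j)/j\le1/2$, so $\log(j/c_j)\le\varepsilon_j+\varepsilon_j^2$. The squares have bounded sum. Therefore
$$
\log I_k\le\sum_{j\le n}\frac{\log j}{2j}+O(\ell\log\ell)=\tfrac14\ell^2+O(\ell\log\ell).
$$

### Lower bound

Use the path with $t_1=\infty$. The quantity $F=|f|=X/(kz)$ equals $1$ at the end of step 1. Afterwards,
$$\dot F=-F+p_j\ge-F+(1-F)/k.$$
Hence $F\ge1/(k+1)$ throughout, which means $z-X/k\le X$. At the end of the path $f_1\ge F/n\ge k^{-2}$, so
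$$t_2+\dots+t_n=\log(1/f_1)\le2\ell.$$

Put $X_j=\xi_1+\dots+\xi_j$. During step $j$, (17) gives $\dot\sigma\le X_j+\xi_j$. So the time integral of $\sigma$ over that step is at least $\xi_j^2/(2(X_j+\xi_j))$. The quantity $X-z$ starts nonnegative and has derivative $\sigma-X/k$. Consequently,
$$
|\xi|-\rho(\xi)\ge\sum_{j=2}^n\frac{\xi_j^2}{2(X_j+\xi_j)}-\frac{2\ell|\xi|}{k}.\tag{19}
$$

Give $\xi$ the probability density $n!\,e^{-|\xi|}$ on $K$, so that $I_k=\mathbb E\,e^{|\xi|-\rho(\xi)}$. Since $|\xi|=\sum_ii(\xi_i-\xi_{i+1})$, the gaps are independent exponential variables with means $1/i$ (Rényi's representation). Therefore
$$
H_j:=\mathbb E\,\xi_j=\sum_{i=j}^n\frac1i\ge\log\frac kj,\qquad\mathbb E\,X_j=jH_j+j-1,\qquad\mathbb E\,|\xi|=n.
$$
By the Cauchy–Schwarz inequality,
$$
\mathbb E\,\frac{\xi_j^2}{X_j+\xi_j}\ge\frac{H_j^2}{(j+1)(H_j+1)}\ge\frac{H_j-1}{j+1}.
$$
Jensen's inequality and (19) now give
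$$
\log I_k\ge\sum_{j=2}^n\frac{\log(k/j)-1}{2(j+1)}-2\ell=\tfrac14\ell^2-O(\ell).
$$
Together with the upper bound, this proves Theorem C. ∎
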